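\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\uh}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\gl}{\operatorname{GL}_2^+(\mathbb{Q})}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}
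\title{Andr\'e-Oort and Zilber-Pink for Nonholomorphic Modular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spence proved an Andr\'e-Oort theorem for the pair $(j,\chi^*)$, where $\chi^*$ is an almost holomorphic modular function. We extend it in two ways. First, we prove it for every Shimura variety, with the splitting of the Hodge filtration in the role of $\chi^*$. Second, we prove the stronger Zilber-Pink statement for $(j,\chi^*)$ for curves in any number of variables, and for subvarieties of every dimension in two variables. One degenerate class of varieties is excluded, and we show that the statement can fail there. The main ingredient of the second result is a lower bound for the Galois orbits of isogenies which respect two given splittings.
\end{abstract}

\section{Introduction}
Let $\uh$ be the upper half plane, let $E_2,E_4,E_6$ be the normalised Eisenstein series, and put
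\[\Delta=\frac{E_4^3-E_6^2}{1728},\qquad j=\frac{E_4^3}{\Delta},\qquad f=\frac{E_4E_6}{\Delta},\qquad \chi^*=\Bigl(E_2-\frac{3}{\pi\Imm\tau}\Bigr)f.\]
Like $j$, the nonholomorphic function $\chi^*$ is $\operatorname{SL}_2(\Z)$-invariant and takes algebraic values at quadratic points. A nonempty subset of $\uh^n$ is \emph{special} if it is cut out by conditions $\tau_a=g\tau_b$, with $g\in\gl$, and conditions fixing a coordinate at a quadratic point. The Zariski closure of its image under
\[(\tau_1,\dots,\tau_n)\mapsto(j(\tau_1),\chi^*(\tau_1),\dots,j(\tau_n),\chi^*(\tau_n))\]
is a \emph{$(j,\chi^*)$-special} subvariety of $\C^{2n}$. We write $j_1,\chi_1,\dots,j_n,\chi_n$ for the coordinates on $\C^{2n}$. Our starting point is the following extension of Pila's theorem \cite{P1}.

\begin{theorem}[Spence \cite{Sp1}]\label{thm:spence}
A subvariety of $\C^{2n}$ has only finitely many maximal $(j,\chi^*)$-special subvarieties.
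\end{theorem}

Spence later made the case $n=1$ effective \cite{Sp3}. Related statements for the derivatives of $j$ were studied by Spence \cite{Sp2} and Aslanyan \cite{As}. The holomorphic theory has meanwhile advanced in two directions. Pila, Shankar and Tsimerman \cite{PST} completed the proof of Andr\'e-Oort for all Shimura varieties. Cases of Zilber-Pink for curves in $Y(1)^n$ were proved by Habegger and Pila \cite{HP1} and by Daw and Orr \cite{DO2}, and Papas \cite{Pa} has treated all curves in $Y(1)^3$. See \cite{ADEF} for further results, and for a reference to a recent preprint \cite{OAI} on Zilber-Pink for mixed Shimura varieties, which we have not seen and do not use.

We take Theorem \ref{thm:spence} in both directions. Over a Shimura variety $S$ lies the variety $S^\natural$ of splittings of the Hodge filtration, of dimension $2\dim S$. The Hodge decomposition gives a real analytic section $\varpi$ of $S^\natural\to S$, whose coordinates are nearly holomorphic functions in the sense of Shimura \cite{Sh}. The \emph{special} subvarieties of $S^\natural$ are the Zariski closures of the sets $\varpi(Y)$, with $Y\subseteq S$ special.

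\bigskip\noindent
\textbf{Theorem \ref{thm:AO} (Andr\'e-Oort for $S^\natural$).} \emph{For every Shimura variety $S$, a subvariety of $S^\natural$ has only finitely many maximal special subvarieties.}

\bigskip
Theorem \ref{thm:spence} is the case of a power of a modular curve.

The Zilber-Pink statement for $(j,\chi^*)$ would be that every irreducible $V\subseteq\C^{2n}$ has finitely many maximal atypical subvarieties. Here a component $A$ of $V\cap T$, with $T$ special, is \emph{atypical} if $\dim A>\dim V+\dim T-2n$. As it stands this is false (Example \ref{ex}). Call $V$ \emph{degenerate} if two of the coordinates $j_a$ are constant on $V$ and their values are isogenous singular moduli. For curves, and for $n=2$, there is no other obstruction.

\bigskip\noindent
\textbf{Theorem \ref{thm:ZP} (Zilber-Pink for Curves).} \emph{Let $C\subset\C^{2n}$ be a nondegenerate irreducible curve which lies in no proper $(j,\chi^*)$-special subvariety. Then $C$ meets the union of all proper $(j,\chi^*)$-special subvarieties in a finite set.}

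\bigskip\noindent
\textbf{Corollary \ref{cor:ZP} (Zilber-Pink in Two Variables).} \emph{A nondegenerate irreducible subvariety of $\C^4$ has only finitely many maximal atypical subvarieties.}

\bigskip
We make no assumption on the field of definition, on the degrees of the coordinates, or on the behaviour at infinity. We do not settle Zilber-Pink when $n\ge3$ and $\dim V\geq2$; there we obtain only Corollary \ref{cor:div}. Our results are not effective.

Most of the work goes into Theorem \ref{thm:ZP}. On a curve in $Y(1)^2$ a single isogeny is a typical condition, so the classical Zilber-Pink conjecture says nothing about it. The further condition imposed by $\chi^*$ is that the isogeny respect two splittings of de Rham cohomology, and this supplies no further Hodge class. We show that points of small degree satisfying both conditions must have complex conjugates exponentially close to every cusp of $C$. This forces an antiholomorphic symmetry of $C$ at each cusp. By a computation with N\'eron-Tate heights, these symmetries make a certain divisor class torsion, and that contradicts Baker's theorem.

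Section 2 introduces the splittings and Section 3 the special sets. Section 4 contains the functional transcendence results. Andr\'e-Oort is proved in Section 5 and the Zilber-Pink results in Section 6.

\section{Almost Holomorphic Functions and Splittings}
\subsection{The Variety of Splittings}
Let $G$ be an adjoint $\Q$-group, $X$ a connected component of a Shimura datum for $G$, and $\Gamma\subset G(\Q)\cap G(\R)^+$ a neat arithmetic group. Put $S=\Gamma\backslash X$ and $\fg=\operatorname{Lie}G_\C$. Up to finite coverings, every connected Shimura variety has this form.

Each $x\in X$ gives a Hodge decomposition $\fg=\bigoplus_{|p|\le1}\fg^{p,-p}$, with Hodge filtration $F_x$. Let $h_x\in\fg$ be the element for which $\operatorname{ad}h_x$ is multiplication by $p$ on $\fg^{p,-p}$. The map $x\mapsto h_x$ is real analytic, semialgebraic and $G(\R)^+$-equivariant.

The flat bundle $\cG=\Gamma\backslash(X\times\fg)$ has Deligne's canonical algebraic structure. Its Hodge filtration is algebraic, and so are flat morphisms between such bundles. Set
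\[S^\natural=\{[x,h]\in\cG: h\in h_x+F^1_x\},\qquad \varpi(x)=[x,h_x].\]
Thus $S^\natural$ consists of the elements which preserve $F$ and act by $p$ on $\operatorname{gr}_F^p$, and it is a closed subvariety of $\cG$. We regard $\varpi$ as a map on $X$ or on $S$, as convenient.

\subsection{The Modular Case}
For $G=\operatorname{PGL}_2$ we recover the description of $E_2-3/(\pi\Imm\tau)$ given by Katz \cite{Ka}. Apart from level structure, a point of $S^\natural$ is an elliptic curve $y^2=4x^3-g_2x-g_3$ with a line $\C\,(x+s)\,dx/y$ in its de Rham cohomology. If the periods are $\omega_1$ and $\omega_2=\tau\omega_1$, the quasi-periods are $\eta_1=\pi^2E_2(\tau)/(3\omega_1)$ and $\eta_2=\tau\eta_1-2\pi i/\omega_1$. Define $k$ by $s=\pi^2(E_2(\tau)+12k)/(3\omega_1^2)$. Then
\begin{equation}\label{eq:periods}
a(\eta_1-s\omega_1)-c(\eta_2-s\omega_2)=\frac{(2\pi i)^2}{\omega_1}\Bigl(k(a-c\tau)+\frac{c}{2\pi i}\Bigr)
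\end{equation}
for all $a,c$. On $\Omega=\uh\times\C$ define
\begin{equation}\label{eq:Pi}
\Pi(\tau,k)=(j(\tau),\chi(\tau,k)),\qquad \chi(\tau,k)=(E_2(\tau)+12k)f(\tau)=\frac{31104\,s\,g_2g_3}{g_2^3-27g_3^2}.
\end{equation}
So $\Pi$ induces a morphism $S^\natural\to\C^2$. From now on $y=\Imm\tau$. The Hodge splitting is given by $k=-1/(4\pi y)$, and there $\Pi=(j,\chi^*)$. This is how Theorem \ref{thm:spence} follows from Theorem \ref{thm:AO}.

A matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\operatorname{SL}_2(\R)$ acts on $\Omega$ by
\begin{equation}\label{eq:action}
g(\tau,k)=\Bigl(g\tau,\ J^2k-\frac{c}{2\pi i}J\Bigr),\qquad J=c\tau+d,
\end{equation}
and $\operatorname{GL}_2^+(\R)$ acts through $g\mapsto g/\sqrt{\det g}$. The map $\Pi$ is $\operatorname{SL}_2(\Z)$-invariant, and over $\{j\ne0,1728\}$ its fibres are single orbits. The action multiplies $k+1/(4\pi y)$ by $J^2$, so it preserves $|1+4\pi yk|$. We also note that
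\begin{equation}\label{eq:E}
E_4=j(j-1728)/f^2,\qquad E_6=j(j-1728)^2/f^3.
\end{equation}

\section{Special Sets}
\subsection{Special Subvarieties of a Shimura Variety}
We use the following standard facts; see \cite{Mo,KUY}. View points of $X$ as homomorphisms $\C^\times\to G(\R)$. A \emph{weakly special} subvariety of $X$ is an orbit $H(\R)^+x$, where $H$ is a connected semisimple $\Q$-subgroup normalised by $x$. It is closed and totally geodesic. We may always take $H$ to have no compact $\Q$-factor.

The points of $X$ which factor through a given reductive $\Q$-subgroup map onto a finite union of special subvarieties of $S$. There are countably many special subvarieties, and special points are dense in each. For congruence $\Gamma$, the variety $S$ has a canonical model over a number field $K_0$. Special subvarieties are defined over $\Qb$, and their conjugates over $K_0$ are special.

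\subsection{The Varieties $V_N$}
Let $M_N$ be the set of primitive integer matrices of determinant $N$. The relation $\tau_2=g\tau_1$, with $g\in M_N$, defines a special subvariety $V_N\subset\C^4$. This is an irreducible surface which depends only on $N$ \cite[Section 3.2]{Sp1}. It is symmetric in the two factors, and the modular polynomial $\Phi_N(j_1,j_2)$ vanishes on it. On each proper special subvariety of $\C^{2n}$, either some $(j_a,\chi_a)$ is a constant special point, or some $(j_a,\chi_a,j_b,\chi_b)$ with $a\ne b$ lies in a fixed $V_N$.

If $(j,\chi)\in\C_p^2$ and $|j|>1$, we define $q$ and $k$ by $j=j(q)$, $0<|q|<1$, and $\chi=(E_2(q)+12k)f(q)$, using the $q$-expansions.

\begin{lemma}\label{lem:VN}
The surface $V_N$ is defined over $\Q$ and contains $(\Pi(z),\Pi(gz))$ for all $z\in\Omega$ and $g\in M_N$. Let $(j_1,\chi_1,j_2,\chi_2)$ be a point of $V_N$.
\begin{enumerate}
\item Over $\C$: if $j_1\ne0,1728$ and $(j_1,\chi_1)=\Pi(z)$, then $(j_2,\chi_2)=\Pi(gz)$ for some $g\in M_N$.
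\item Over $\C_p$: if $|j_1|>1$, then $|j_2|>1$ and $k_2=rk_1$, where $r=\log|q_1|/\log|q_2|$ is a quotient of two divisors of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The surface $k=-1/(4\pi y)$ is totally real in $\Omega$, so a holomorphic function vanishing on it is zero. This gives the inclusion. In particular $V_N$ is the Zariski closure of the points $(\Pi(\tau,k),\Pi(N\tau,k/N))$. Their coordinates lie in $\Q((q))[k]$, so $V_N$ is defined over $\Q$.

Over $U=\{j_1\ne0,1728\}\subset\C^2$, the points $(\Pi(z),\Pi(gz))$ form a closed analytic surface inside the irreducible surface $V_N|_U$. This gives (1).

Now consider $\prod_g(T-j(g\tau)-T'\chi(gz))$, taken over the matrices $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\in M_N$ with $0\le b<d$. Its coefficients are holomorphic algebraic functions on $U$, hence regular, and it vanishes on $V_N|_U$ when $T=j_2+T'\chi_2$. Its factorisation is an identity of series in $q^{1/N}$ and $k$ with bounded denominators, so it holds over $\C_p$ too. Hence $q_2^d=q_1^a$ and $k_2=(d/a)k_1$ for some $a,d$ with $ad=N$.
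\end{proof}

\begin{example}\label{ex}
Let $\tau_0$ be quadratic, with $j(\tau_0)\ne0,1728$. On the line $j=j(\tau_0)$ use the coordinate $w=\chi-\chi^*(\tau_0)$. The elements of $\gl$ which fix $\tau_0$ multiply $w$ by the numbers $\alpha/\bar\alpha$, with $\alpha\in\Q(\tau_0)^\times$. So the line
\[j_1=j_2=j(\tau_0),\qquad w_1=1\]
in $\C^4$ meets $\bigcup_NV_N$ in infinitely many points. It lies in no $V_N$, by Lemma \ref{lem:VN}(1), and neither of its projections to $\C^2$ is a special point. It therefore has infinitely many maximal atypical points.
\end{example}

\section{Ax-Lindemann Theorems}
\subsection{Definability and Counting}
``Definable'' means definable in $\R_{\mathrm{an,exp}}$. The map $\Pi$ is definable on $\mathbb D\times\C$, where $\mathbb D$ is the standard fundamental domain. For general $S$, fix an open semialgebraic fundamental set $\cF\subset X$ contained in finitely many Siegel sets. The map $\cF\to S$ is definable \cite{KUY}, and the flat and algebraic definable structures on $\cG$ agree \cite[Theorem 1.2]{BM}. Hence $\varpi|_\cF$ is definable.

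We need two forms of the Pila-Wilkie theorem \cite{PiW}; see \cite{P1} and \cite[Corollary 7.2]{HP2}.

\begin{theorem}\label{thm:PW}
Let $Z$ be definable and let $\epsilon>0$.
\begin{enumerate}
\item Among the algebraic points of $Z$ of a given degree and height at most $T$, all but $O(T^\epsilon)$ lie on connected positive-dimensional semialgebraic subsets of $Z$.
\item Let $Z\subseteq\R^l\times\R^m$. Consider the points of $Z$ whose first component is rational of height at most $T$. Either their second components take $O(T^\epsilon)$ values, or $Z$ contains an analytic path with semialgebraic first component and nonconstant second component.
\end{enumerate}
\end{theorem}

\subsection{Ax-Schanuel for $\Pi$}
\begin{lemma}\label{lem:AS}
Let $z_a=(\tau_a,k_a)$, $1\le a\le m$, be analytic maps from a disc or an interval to $\Omega$. Suppose that the $\tau_a$ are nonconstant and that no two are related by an element of $\gl$. Then the coordinates of the $z_a$ and the $\Pi(z_a)$ generate a field of transcendence degree at least $2m+1$ over $\C$.
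\end{lemma}
\begin{proof}
Adjoin the $m$ functions $f(\tau_a)$. By (\ref{eq:Pi}) and (\ref{eq:E}), the field then contains the values of $E_2,E_4,E_6$, and so of $j,j',j''$, at each $\tau_a$. By Pila and Tsimerman \cite{PT}, these and the $\tau_a$ have transcendence degree at least $3m+1$.
\end{proof}

\subsection{Ax-Lindemann for $S^\natural$}
Let $X_H=H(\R)^+x$ be weakly special, where $H$ has no compact $\Q$-factor, and put $\Gamma_H=\Gamma\cap H(\R)^+$. The quotient $\cE=\Gamma_H\backslash(X_H\times H(\C))$ is an algebraic $H$-torsor over $\Gamma_H\backslash X_H$. A point $e=[x,g]$ of $\cE$ is a frame of $\cG$, namely $e(v)=[x,\Ad(g)v]$, and $(e,v)\mapsto e(v)$ is algebraic. We use the following case of the Ax-Schanuel theorem of \cite[Theorem 1.1]{BT}; see also \cite{BCFN}.

\begin{theorem}\label{thm:BT}
If a germ $U\subset X_H$ of a complex analytic curve lies in no smaller weakly special subvariety, then the Zariski closure of $\{[x,1]:x\in U\}$ in $\cE$ has dimension at least $\dim H+1$.
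\end{theorem}

\begin{theorem}[Ax-Lindemann for $S^\natural$]\label{thm:AL}
Let $V\subseteq\cG$ be a closed subvariety and let $\cZ=\varpi^{-1}(V)\subseteq X$. Every semialgebraic analytic arc $A\subseteq\cZ$ lies in a weakly special subvariety contained in $\cZ$.
\end{theorem}
\begin{proof}
Let $X_H\supseteq A$ be weakly special of least dimension. The elements $h_x$, $x\in A$, lie in one $H(\C)$-orbit in $\fg$. Their Zariski closure in this orbit is an irreducible complex curve $B$. Choose $x_0\in A$ such that $b_0=h_{x_0}$ is a smooth point of $B$, and consider the algebraic set
\[\cE'=\{(e,b)\in\cE\times B:e(b)\in S^\natural\}.\]
For $e=[x,g]$ the condition says that $F_x=gF(b)$, where $F(b)$ is the filtration defined by the eigenvalues of $\operatorname{ad}b$. Now $X_H$ is open in the $H(\C)$-orbit of $F_{x_0}$. So near $([x_0,1],b_0)$ the set $\cE'$ is a manifold of dimension $\dim H+1$, with local coordinates $(g,b)$.

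On the complex curve $g=1$ in this chart, we have $e(b)\in V$ along a real arc, hence everywhere. The image of this curve in $X_H$ contains a subarc of $A$. By Theorem \ref{thm:BT}, its Zariski closure in $\cE'$ has dimension $\dim H+1$, and so contains a neighbourhood of $(g,b)=(1,b_0)$. Thus $e(b)\in V$ on that neighbourhood.

Taking $b=b_0$ and $g\in H(\R)$ near $1$, we get $\varpi(gx_0)\in V$. By analytic continuation, $X_H\subseteq\cZ$.
\end{proof}

\section{Andr\'e-Oort for $S^\natural$}
We follow the Pila-Zannier strategy. Its arithmetic input combines the height bound of Daw and Orr \cite{DO1} with the Galois bound of \cite{BSY,PST}.

\begin{theorem}\label{thm:LGO}
Let $\Gamma$ be a congruence group. The special points $x\in\cF$ have algebraic coordinates of bounded degree. There is $\delta>0$ such that the image $s\in S$ of such a point satisfies $[K_0(s):K_0]\gg\operatorname{Ht}(x)^\delta$.
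\end{theorem}

To use this we need $\varpi$ to commute with Galois conjugation. As in the work of Shimura and Katz, we characterise the splitting at a special point by means of the complex multiplication.

\begin{proposition}\label{prop:gal}
Let $K\supseteq K_0$ be a finitely generated subfield of $\C$ over which $\cG$, its connection, its bracket and its filtration are defined. Then $\sigma\varpi(s)=\varpi(\sigma s)$ for all special $s\in S$ and all $\sigma\in\operatorname{Aut}(\C/K)$.
\end{proposition}
\begin{proof}
Let $p_1,p_2:S'\to S$ be connected finite \'etale covers, and let $\iota:p_1^*\cG\to p_2^*\cG$ be a flat isomorphism which respects brackets and filtrations. We claim that $\iota$ respects $\varpi$.

On universal covers, $\iota$ is given by a biholomorphism $\phi$ of $X$ and some $\alpha\in\operatorname{Aut}(\fg)$ with $\alpha F_x=F_{\phi x}$. For real $\theta$, both $\exp(i\theta\,\alpha h_x)$ and $\exp(i\theta h_{\phi x})$ preserve $X$, fix $\phi x$, and act on its tangent space by the same scalar. By Cartan's uniqueness theorem they agree on $X$. So $\alpha h_x-h_{\phi x}\in F^1_{\phi x}$ induces the zero vector field. It therefore lies in the simple factors of $\fg$ on which the grading is trivial, and so it is zero. This proves the claim.

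Let $x\in X$ lie over $s$. Take a maximal $\Q$-torus $T$ through which $x$ factors, and a regular element $t\in T(\Q)\cap T(\R)^+$. Then $\Ad(t)$ fixes $h_x$, and fixes no nonzero vector of $F_x^1$. The Hecke correspondence of $t$ gives data $(S',p_1,p_2,\iota)$ as above. There is a point $s'\in S'$ with $p_1(s')=p_2(s')=s$ at which $\iota$ is $\Ad(t)$.

Conjugate all these data by $\sigma$. We obtain an automorphism of $\cG_{\sigma s}$ which fixes $\sigma\varpi(s)$ and no nonzero vector of $F^1$. By the claim it also fixes $\varpi(\sigma s)$. The difference of these two elements lies in $F^1$, so they are equal.
\end{proof}

The next lemma adapts an argument of Ullmo \cite{Ul}.

\begin{lemma}\label{lem:groups}
Let $\cZ$ be as in Theorem \ref{thm:AL}. There is a finite set of nontrivial connected semisimple $\Q$-subgroups $H$ with the following property. If $x\in\cF$ lies on a positive-dimensional weakly special subvariety of $\cZ$, then one of these $H$ is normalised by $x$ and satisfies $H(\R)^+x\subseteq\cZ$.
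\end{lemma}
\begin{proof}
Consider the pairs $(x,L)$ with $x\in\cF$ and $Lx\subseteq\cZ$, where $L\ne1$ is a connected semisimple subgroup of $G(\R)$, without compact factors and normalised by $x$. Such groups form finitely many conjugacy classes. By analyticity, the inclusion $Lx\subseteq\cZ$ can be tested inside $\cF$. So the pairs form a definable set. The same is true of the \emph{maximal} pairs, those for which there is no pair $(x,L')$ with $Lx\subsetneq L'x$.

A weakly special subvariety $H(\R)^+x$ equals $L_Hx$, where $L_H$ is the product of the noncompact factors of $H(\R)^+$. So each $x$ in the statement belongs to a maximal pair.

Let $(x,L)$ be maximal. Only countably many weakly special subvarieties pass through $x$, and they and $Lx$ are totally geodesic. Choose a semialgebraic analytic arc in $Lx$ through $x$ which is tangent only to those which contain $Lx$. Theorem \ref{thm:AL} and maximality give $Lx=L_Hx$, for some $H$ normalised by $x$ and without compact $\Q$-factors. Then $L=L_H$, since both Lie algebras are generated by the tangent space of the orbit. Moreover $H$ is the smallest $\Q$-group containing $L$. The groups $L$ in maximal pairs thus form a countable definable set, which must be finite.
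\end{proof}

\begin{theorem}[Andr\'e-Oort for $S^\natural$]\label{thm:AO}
Let $V$ be a closed subvariety of $S^\natural$, or more generally of $\cG$. Then $Z=\varpi^{-1}(V)\subseteq S$ has only finitely many maximal special subvarieties. Hence so does $V$.
\end{theorem}
\begin{proof}
We first show, by induction on $\dim S$, that if $Z\ne S$ then its special points lie in finitely many proper special subvarieties. Since $Z\ne S$ means that $Z$ is nowhere dense, this assertion passes up and down finite coverings. So we may take $\Gamma$ to be a congruence group, and $\dim S>0$.

If the assertion fails, $Z$ contains a sequence of special points $s_i$ which is \emph{generic}: each proper special subvariety contains only finitely many terms. By Theorem \ref{thm:LGO} and Northcott's theorem, their degrees $d_i$ tend to infinity. Enlarge the field $K$ of Proposition \ref{prop:gal} so that $V$ is defined over it. The $\gg d_i$ conjugates of $s_i$ over $K$ lie in $Z$, and they lift to points of $\cF$ of height $\ll d_i^{1/\delta}$. For large $i$, Theorem \ref{thm:PW}(1) shows that one of these lifts, say $x_i$, lies in the closure of a semialgebraic analytic arc in $\cZ$. The images of the $x_i$ in $S$ are still generic.

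By Theorem \ref{thm:AL} and Lemma \ref{lem:groups}, we may assume that all the $x_i$ normalise the same $H$, with $H(\R)^+x_i\subseteq\cZ$. They factor through the connected normaliser of $H$, which is a reductive $\Q$-group. By genericity this group is $G$. So $G=H\times H'$, and after passing to a finite cover we have $S=S_1\times S_2$ and $\cG=\cG_1\times\cG_2$. The set
\[V'=\{v\in\cG_2:(\varpi(s),v)\in V\text{ for all }s\in S_1\}\]
is Zariski closed, and $\varpi^{-1}(V')$ contains the projections of the $x_i$, which are generic in $S_2$. By induction $\varpi^{-1}(V')=S_2$. Hence $Z=S$, a contradiction.

The theorem now follows by another induction on $\dim S$. A proper special subvariety is the image of the Shimura variety $S'$ of a subdatum $(G',X')$. Write $\operatorname{Lie}G'_\C=\mathfrak z\oplus\fg'$, with $\mathfrak z$ the centre and $\fg'$ semisimple. On $X'$ we have $h_x=z+h'_x$, with $z\in\mathfrak z$ constant. The morphism $[x,v]\mapsto[x,z+v]$ from $\cG'$ to $\cG$ is compatible with $\varpi$, so we may apply the inductive hypothesis to the preimage of $V$.
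\end{proof}

\section{Zilber-Pink for $(j,\chi^*)$}
\subsection{Diophantine Estimates}
In this section $h$ is the absolute logarithmic height. Besides Liouville's inequality and the theorems of Hermite-Lindemann and Gelfond-Schneider, we use the following.
\begin{itemize}
\item[(E1)] \emph{Gaudron-R\'emond} \cite[Th\'eor\`eme 1.4]{GR}. If $\Phi_N(j_1,j_2)=0$, where $j_1,j_2$ are non-CM and generate a number field of degree $D$, then $N\ll D^2(1+h(j_1)+\log D)^2$.
\item[(E2)] \emph{Baker} \cite[Theorem 1]{Ba}. Fix logarithms $l_1,l_2$ of algebraic numbers. Let $\beta_0,\beta_1,\beta_2$ generate a number field of degree $D$, and suppose $\Lambda=\beta_0+\beta_1l_1+\beta_2l_2\ne0$. Then $-\log|\Lambda|\ll D^{O(1)}(1+\max h(\beta_i))$.
\item[(E3)] \emph{Schneider} \cite{Sc} and \emph{Philippon-Waldschmidt} \cite{PhW}. Fix algebraic $g_2,g_3,s$. For integers $a,c$, not both zero, the left side $\Lambda$ of (\ref{eq:periods}) is nonzero, and $-\log|\Lambda|\ll(\log(2+|a|+|c|))^{O(1)}$. (The group used is the square of the universal vector extension.)
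\item[(E4)] \emph{Nesterenko} \cite[Theorem 3]{Ne}. A nonzero polynomial in $E_2,E_4,E_6$ of degree at most $L$ vanishes at $q=0$ to order $O(L^3)$.
\end{itemize}
We also need a weak quantitative form of a $p$-adic theorem of Bertrand \cite{Be}. We prove it by Nesterenko's method.

\begin{lemma}\label{lem:padic}
Let $K\subset\C_p$ be a number field, and let $q\in\C_p$ satisfy $0<|q|<1$ and $j(q)\in K$. Let $\theta=\alpha/f(q)+\beta E_2(q)$, with $\alpha,\beta\in K$ not both zero. Then $-\log|\theta-\xi|\ll(1+h(\xi))^{120}$ for all $\xi\in K$.
\end{lemma}
\begin{proof}
Put $\omega=1/f(q)$ if $\beta\ne0$, and $\omega=E_2(q)$ otherwise. By (\ref{eq:E}), the values of $E_2,E_4,E_6$ at $q$ lie in $K[\omega,\theta]$. For each large integer $L$ we construct $B_L\in K[X,Y]$, of degree and affine logarithmic height at most $L^{1.1}$, such that
\begin{equation}\label{eq:BL}
-\log|B_L(\omega,\theta)|\asymp L^3.
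\end{equation}

Regard the Eisenstein series as power series in $z$. The $m$th coefficient of a monomial of degree at most $L$ in them has size at most $(m+2)^{O(L)}$. By Siegel's lemma and (E4), there is an integer polynomial $F$ in $E_2,E_4,E_6$, of degree at most $L$ and logarithmic height $O(L\log L)$, with $F=z^MF_0$, $F_0(0)\ne0$ and $M\asymp L^3$. The integer $F_0(0)$ has size $e^{O(L\log L)}$, so its $p$-adic absolute value is at least $e^{-O(L\log L)}$.

In the expansion $F_0(0)=\sum_m(-q)^mF_0^{(m)}(q)/m!$, the $m$th term has absolute value at most $|q|^m$. Some term has absolute value at least $|F_0(0)|$, and for it $m\ll L\log L$. So the value at $q$ of
\[z^{M+m}F_0^{(m)}(z)=\prod_{0\le i<m}\Bigl(z\frac{d}{dz}-M-i\Bigr)F\]
has absolute value $|q|^Me^{O(L\log L)}$. By Ramanujan's differential equations, this series is a polynomial over $\Q$ in $E_2,E_4,E_6$, of degree and logarithmic height $O(L\log^2L)$. This gives $B_L$.

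Now put $h_0=1+h(\xi)$ and $L=\lceil Ah_0^{30}\rceil$, where $A$ is a large constant. Suppose that $-\log|\theta-\xi|\ge L^4$. Then $B_L(\omega,\xi)$ also satisfies (\ref{eq:BL}). The polynomial $B_L(X,\xi)$ has height $O(L^{1.1}h_0)$, so it has a root $\zeta$ with
\[-\log|\omega-\zeta|\gg L^{1.9},\qquad [K(\zeta):K]\,(h_0+h(\zeta))\ll L^{1.1}h_0.\]
For $L'=\lceil L^{0.6}\rceil$ it follows that $|B_{L'}(\zeta,\xi)|=|B_{L'}(\omega,\theta)|\ne0$. Liouville's inequality now gives $L^{1.8}\ll L^{0.66}L^{1.1}h_0$, which is false for large $A$.
\end{proof}

\subsection{Cusps and CM Points}
Let $C\subset\C^4$ be an irreducible curve on which $j_1$ is nonconstant and $j_2$ is not identically $0$ or $1728$. Let $\hat C$ be its smooth projective model. A \emph{cusp} is a pole of $j_1$ or $j_2$ on $\hat C$. Away from a finite set we have local lifts $z_i=(\tau_i,k_i)$ with $\Pi(z_i)=(j_i,\chi_i)$. By Lemma \ref{lem:AS}, $k_1$ is nonconstant. If $j_2$ is nonconstant and no $\Phi_M(j_1,j_2)$ vanishes on $C$, the same lemma shows that $k_2/k_1$ is nonconstant.

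Let $P$ be a pole of $j_1$, of order $n_1$, and take $t=e^{2\pi i\tau_1/n_1}$ as local parameter. Then $k_1$ is a Laurent series in $t$. If $j_2(P)$ is finite, then $\tau_2$ and $k_2$ are Laurent series in $t^{1/6}$. If $j_2$ has a pole of order $n_2$, then $k_2$ is a Laurent series in $t$ and $q_2=ut^{n_2}e^{\ell(t)}$, with $u\neq0$ and $\ell(0)=0$. In this case we take
\begin{equation}\label{eq:tau2}
\tau_2=\rho\tau_1+\lambda+\frac{\ell(t)}{2\pi i},\qquad\text{where }\rho=n_2/n_1\text{ and }e^{2\pi i\lambda}=u.
\end{equation}

The real analytic function
\[R=|1+4\pi y_1k_1|^2-|1+4\pi y_2k_2|^2\]
does not depend on the lifts, and it vanishes on each $C\cap V_N$. Put $Y=4\pi y_1=-n_1\log|t|^2$. In the case (\ref{eq:tau2}),
\begin{equation}\label{eq:R}
R=|1+Yk_1|^2-\bigl|1+(\rho Y-\log|u|^2-\ell-\bar\ell)k_2\bigr|^2.
\end{equation}

\begin{lemma}\label{lem:CM}
If $C$ lies in no $V_N$, then $j_1$ is a singular modulus at only finitely many points of $C\cap\bigcup_NV_N$.
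\end{lemma}
\begin{proof}
Suppose first that $R$ vanishes identically. Near $P$ it is a polynomial in $Y$ whose coefficients are Laurent series in $t^{1/6}$ and its conjugate, and each coefficient must vanish. If $j_2(P)$ were finite, the coefficient of $Y^2$ would be $|k_1|^2\ne0$. So (\ref{eq:R}) applies, and $|k_1|=\rho|k_2|$. Then $k_2/k_1$ is constant. Hence $\tau_1$ and $\tau_2$ are related by $\gl$, which means that $\ell=0$ and $\lambda\in\Q$. The coefficient of $Y$ is now $2\Ree(k_1-\rho k_2)$. So $k_1-\rho k_2$ is constant. As it is a constant multiple of $k_1$, it is zero. But then $C$ lies in some $V_N$.

So $R\neq0$, and the values of $j_1$ on $C\cap\bigcup_NV_N$ lie in a closed set of measure zero. These values are stable under conjugation over a finitely generated field of definition of $C$. If they include a singular modulus, they therefore include a fixed positive proportion of the singular moduli of that discriminant. Equidistribution of CM points \cite{Du,CU} bounds the discriminant.
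\end{proof}

\subsection{Galois Orbits}
The next proposition is the main step. Its first part uses the Tate uniformisation at finite places, as in \cite{DO2}. The idea of moving a point towards a cusp and applying linear forms in logarithms comes from \cite{An,Ku,BMZ}.

\begin{proposition}\label{prop:main}
Let $C\subset\C^4$ be an irreducible curve over a number field $K$, on which $j_1,j_2$ are nonconstant and satisfy no modular equation. There is $\delta>0$ such that $[K(x):K]\gg N^\delta$ for all $N$ and all $x\in C\cap V_N$ with $j_1(x)$ non-CM.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of such points with $N\to\infty$ and $[K(x):K]=N^{o(1)}$. We pass to subsequences freely. By (E1),
\begin{equation}\label{eq:big}
h(j_1(x))\ge N^{1/2-o(1)}.
\end{equation}
Enlarge $K$ so that the cusps, and the expansions of the coordinates there, are defined over $K$.

\medskip\noindent\emph{Step 1: the finite places contribute $(\log N)^{O(1)}$ to $h(j_1(x))$.}

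Fix an embedding $v:K\to\C_p$, and extend it in any way to $K(x)$. If $|j_1(x)|$ exceeds a constant depending on $v$, then $x$ is obtained by evaluating the expansions at some pole $P$ of $j_1$ at a small $t$. By Eisenstein's theorem, for almost all $v$ this constant is $1$, and the finitely many series over $K$ used below have integral coefficients and unit leading coefficients.

For such $v$, suppose that $|j_1(x)|>1$. By Lemma \ref{lem:VN}(2), $P$ is a pole of $j_2$ and $r=1/\rho$. The nonzero series $k_1-\rho k_2$ then vanishes at $t$, which is impossible as $0<|t|<1$.

For each of the finitely many other $v$ we show that $-\log|t|\ll(\log N)^{120}$. We may assume that $t$ is small. If $P$ is a pole of $j_2$, then $k_2/k_1$ is a nonconstant Laurent series over $K$ which takes the value $r$ at $t$. Liouville's inequality gives $-\log|t|\ll\log N$.

Otherwise $1<|j_2(P)|<\infty$. Then $j_2(P)=j(q)$ for some $q$, and $q_2=q+O(t)$. We have
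\[\chi_2(t)/f(q_2)-E_2(q_2)=12rk_1(t).\]
Multiply by $t^e$, where $e\geq0$ is the order of the pole of $\chi_2$. The left side becomes $\theta+O(t)$, with a fixed $\theta$ as in Lemma \ref{lem:padic}. If $t^ek_1$ has a pole, then $|t|^{-1}\ll N$. If not, the right side becomes $\xi+O(N|t|)$, with $\xi\in K$ and $h(\xi)\ll\log N$, and Lemma \ref{lem:padic} applies.

\medskip
By symmetry, Step 1 also holds for $j_2$. For Steps 2 to 6, fix an arbitrary cusp $P$. By symmetry again, we may take it to be a pole of $j_1$.

\medskip\noindent\emph{Step 2: a complex conjugate of $x$ is very close to $P$.}

Choose a nonconstant $\varphi\in K(C)$ whose only pole is $P$. It is integral over $K[j_1]$, and $1+h(\varphi(x))\gg h(j_1(x))$. By Step 1 and (\ref{eq:big}), some embedding $K(x)\to\C$ has $\log|\varphi(x)|\ge N^{1/2-o(1)}$. We may assume that these embeddings agree on $K$. Replacing $C$ by the corresponding conjugate, we have $x\to P$ and
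\[y_1\ge N^{1/2-o(1)},\qquad|\Ree\tau_1|\le n_1.\]

Call a quantity \emph{negligible} if it is $O(\exp(-N^\epsilon))$ for some $\epsilon>0$, and write $\approx$ for equality up to a negligible error. Thus $t\approx0$. Call a quantity \emph{nearly algebraic} if it differs negligibly from an algebraic number whose degree and logarithmic height are at most $N^{o(1)}$. By (E2), $2\pi i$ is not nearly algebraic.

By Lemma \ref{lem:VN}(1), $z_2=gz_1$ for some $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $\sqrt N g\in M_N$. Put $J=c\tau_1+d$ and $\gamma=c/2\pi i$. Then
\begin{equation}\label{eq:J}
J^{-1}=a-c\tau_2,\qquad|J|^2=y_1/y_2,\qquad k_1J-k_2J^{-1}=\gamma.
\end{equation}
Since $\sqrt Ng$ is integral and $y_1,y_2\gg1$, we have $|J|^{\pm1}\gg N^{-1/2}$.

\medskip\noindent\emph{Step 3: $P$ is a pole of $j_2$.}

Suppose not. Then $J^{-1}\to0$, so $a,c\to0$. If $k_2$ had a pole, then $k_1/k_2\approx J^{-2}$ would tend to zero without being negligible. That is impossible for a Laurent series in $t^{1/6}$. So $k_2$ is finite at $P$.

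By (\ref{eq:J}), $k_1\to0$, and hence $k_1\approx0$. Using (\ref{eq:J}) again,
\[k_2(P)(a-c\tau_2(P))+\gamma\approx0.\]
On a finite cover of $\hat C$, take a Weierstrass equation over $\Qb$ with invariant $j_2$ and good reduction at a point above $P$. By (\ref{eq:Pi}), $s$ is a rational function over $\Qb$ on this cover. It is finite at that point, because $k_2$ is. So (\ref{eq:periods}), applied to the integers $\sqrt Na$ and $\sqrt Nc$, contradicts (E3).

\medskip\noindent\emph{Step 4: $\lambda$ is irrational and $J$ is not nearly algebraic.}

We are now in the situation of (\ref{eq:tau2}), and $|J|^2\to1/\rho$. If $c=0$, the nonconstant series $k_2/k_1$ takes the value $J^2$, a quotient of two divisors of $N$. For large $N$ this contradicts Liouville's inequality. So $c\ne0$, and $|c|y_1\le|J|$ gives
\begin{equation}\label{eq:c}
N^{-1/2}\le|c|\ll1/y_1.
\end{equation}
In particular $a$ and $d$ are bounded, $Y\ll\sqrt N$, and $\gamma$ tends to zero but is not negligible. By (\ref{eq:J}), either $k_1,k_2$ are both finite and nonzero at $P$, or they have poles of the same order. Also
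\begin{equation}\label{eq:mu}
\mu:=a+\rho d-c\lambda=\rho J+J^{-1}+\gamma\ell(t).
\end{equation}

Suppose that $\lambda\in\Q$. Then $\mu$ has degree at most $2$ and height $O(\log N)$, so $J$ is nearly algebraic. If the $k_i$ are finite at $P$, then (\ref{eq:J}) shows that $2\pi i=c/\gamma$ is nearly algebraic, which is false.

If the $k_i$ have poles, solve $J^2-(\gamma/k_1)J-k_2/k_1=0$. This gives $J=\mathcal J(t,\gamma)$, where $\mathcal J$ is holomorphic near $(0,0)$ and $\mathcal J(0,\gamma)=J_0$ is a nonzero algebraic constant. So $\mu\approx\mu_0:=\rho J_0+J_0^{-1}$, and $\mu=\mu_0$ by Liouville's inequality. Thus the holomorphic function
\[\rho\mathcal J+\mathcal J^{-1}+\gamma\ell(t)-\mu_0\]
of $(t,\gamma)$ vanishes along our sequence. If it were nonzero, its lowest coefficient in $t$ would take negligible values at our $\gamma$, and so $\gamma$ would be negligible. Hence it vanishes identically. Setting $\gamma=0$, we find that $k_2/k_1=\mathcal J(t,0)^2$ is constant, which is again false.

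So $\lambda\notin\Q$. By Gelfond-Schneider and (E2), $\lambda$ is not nearly algebraic. By (\ref{eq:mu}), neither is $J$, along any subsequence. In particular the $k_i$ have no poles at $P$, since poles would give $J\approx J_0$.

\medskip\noindent\emph{Step 5: for some $M$, $\Phi_M(j_1,\overline{j_2})=0$ along a real arc of $C$ which ends at $P$.}

Put $t=0$ in (\ref{eq:R}), keeping $Y$ as a variable. The resulting polynomial takes negligible values as $Y\to\infty$, so it is zero. Its constant term gives $|1-k_2(P)\log|u|^2|=1$. As $k_2(P)$ is algebraic and nonzero, $\log|u|^2$ is algebraic. By Hermite-Lindemann, $|u|=1$. Thus $\lambda$ is real and $y_2\approx\rho y_1$.

Now (\ref{eq:R}) is a power series in $t,\bar t$ with coefficients in $\Qb[Y]$. It is nonzero, since the coefficient of $Y^2$ is $|k_1|^2-\rho^2|k_2|^2$. Its lowest homogeneous part in $t,\bar t$ gives
\[T_0(\arg t)+T_1(\arg t)Y+T_2(\arg t)Y^2\approx0,\]
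where the $T_i$ are trigonometric polynomials over $\Qb$, not all zero. The last nonzero one satisfies $T_i(\arg t)=O(1/Y)$. Hence $\Ree\tau_1=x_0+O(N^{-\epsilon})$, for some $\epsilon>0$ and some fixed $x_0$ with $e^{2\pi ix_0}\in\Qb$.

Consider the rational number
\[r=\frac{a-\rho d}{c}=\tau_2+\rho\tau_1+\frac{J^{-1}-\rho J}{c}.\]
Since $J^{-1}=\bar Jy_2/y_1\approx\rho\bar J$, taking real parts gives $r\approx2\rho\Ree\tau_1+\lambda$. So $r=r_0+O(N^{-\epsilon})$, where $r_0=2\rho x_0+\lambda$ and $e^{2\pi ir_0}\in\Qb$. By (\ref{eq:c}), the denominator of $r$ is at most $n_1\sqrt N|c|=N^{o(1)}$. If $r\ne r_0$, then (E2) gives $|r-r_0|\ge N^{-o(1)}$. Therefore $r=r_0$ for large $N$, and $r_0\in\Q$.

Regard $z_1,z_2$ as functions of $\tau_1$ near $P$. The set of pairs $(\tau_1,g)$, with $y_1$ large and $g\in\operatorname{SL}_2(\R)$, such that
\[z_2=gz_1,\qquad a-\rho d=r_0c,\qquad|2\rho\Ree\tau_1+\lambda-r_0|\le1/y_1\]
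is definable, and $y_1$ is unbounded on it. So it contains an analytic arc on which $y_1\to\infty$. On this arc put $z_i'=(-\bar\tau_i,\bar k_i)$, so that $\Pi(z_i')=\overline{\Pi(z_i)}$.

The four maps $z_1,z_2,z_1',z_2'$ and their images under $\Pi$ generate a field of transcendence degree at most $8$. Indeed, the point of $C$ and its conjugate contribute at most $2$, the matrix $g$ at most $2$, and $z_1,z_1'$ at most $4$; and $z_2,z_2'$ are rational in these. By Lemma \ref{lem:AS}, two of $\tau_1,\tau_2,-\bar\tau_1,-\bar\tau_2$ are related by an element of $\gl$. This element is upper triangular, since all four imaginary parts tend to infinity.

A relation between $\tau_1$ and $\tau_2$, or between $-\bar\tau_1$ and $-\bar\tau_2$, is excluded by hypothesis. A relation between $\tau_i$ and $-\bar\tau_i$ would make $\Ree\tau_i$ a rational constant. But the two real parts tend to the irrational numbers $(r_0-\lambda)/(2\rho)$ and $(r_0+\lambda)/2$. The remaining relations give the assertion of this step.

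\medskip\noindent\emph{Step 6: a height identity at $P$.}

Let $\fD_i$ be the polar divisor of $j_i$ on $\hat C$, and put $\fD=\fD_1-\fD_2$. Use primes for the complex conjugates of curves, points and divisors. The pairs $(x,\bar x)$ along the arc of Step 5 lie on an irreducible curve in $\hat C\times\hat C'$, defined over $\Qb$, on which $\Phi_M(j_1,j_2')=\Phi_M(j_2,j_1')=0$. Let $B$ be its normalisation, let $p,p'$ be the two projections, and let $Q\in B$ lie over $(P,P')$.

On $X_0(M)$, the polar divisors of $j(\tau)$ and $j(M\tau)$ differ by the divisor of $\Delta(M\tau)/\Delta(\tau)$. Hence
\[p^*\fD_1\sim p'^*\fD_2',\qquad p^*\fD_2\sim p'^*\fD_1'.\]
It follows that $\deg p=\deg p'$, and that $\fD_1$ and $\fD_2$ have the same degree $e$.

The N\'eron-Tate pairing on $\operatorname{Pic}^0\otimes\Q$ is positive definite and Galois invariant, and $p^*$ is adjoint to $p_*$. Put $\mathfrak F=2eQ-(\deg p)^{-1}p^*(\fD_1+\fD_2)$. Then
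\[\langle\fD,2eP-\fD_1-\fD_2\rangle=\langle p^*\fD,\mathfrak F\rangle=-\langle p'^*\fD',\mathfrak F\rangle=-\langle\fD',2eP'-\fD_1'-\fD_2'\rangle.\]
By Galois invariance,
\begin{equation}\label{eq:NT}
\langle\fD,2eP-\fD_1-\fD_2\rangle=0.
\end{equation}

\medskip\noindent\emph{Step 7: the contradiction.}

Identity (\ref{eq:NT}) is unaffected by the conjugation made in Step 2, so it holds at every cusp of $C$. The divisor $\fD$ has degree zero and is supported on the cusps. Summing (\ref{eq:NT}) with its multiplicities gives $\langle\fD,\fD\rangle=0$. After enlarging $K$, we therefore have $m\fD=\operatorname{div}\psi$ for some $m\ge1$ and $\psi\in K(C)$.

Let $\phi:A_1\to A_2$ be the isogeny of degree $N$ between elliptic curves with invariants $j_1(x)$ and $j_2(x)$, and let $\omega\neq0$ be a regular differential on $A_2$. Since $\phi$ is unique up to sign, the ratio of discriminants
\[w=N^{-6}\,\frac{\Delta(A_2,\omega)}{\Delta(A_1,\phi^*\omega)}=\frac{\Delta(\tau_2)}{J^{12}\Delta(\tau_1)}\]
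lies in $K(x)$. At each place $v$ write
\[\log|w|_v=\log^+|j_1(x)|_v-\log^+|j_2(x)|_v+\epsilon_v.\]
At an infinite place, take both $\tau_i$ in $\mathbb D$. Then $|J|^{\pm1}\ll\sqrt N$, so $\epsilon_v=O(\log N)$. At a finite place, pass to semistable reduction. The minimal discriminants have absolute values $1/\max(1,|j_i(x)|_v)$, and $\phi$ multiplies N\'eron differentials by a divisor of $N$. So $|\epsilon_v|\le-6\log|N|_v$.

On the other hand, $\log|\psi|_v+m(\log^+|j_1|_v-\log^+|j_2|_v)$ is bounded on $\hat C$, and it vanishes above almost all places of $K$. Hence $w^m\psi(x)\in K(x)$ has height $O(\log N)$.

Return to any one cusp $P$ and the embeddings chosen for it. The series $\psi\,\Delta(\tau_2)^m/\Delta(\tau_1)^m$ in $t$ has a nonzero algebraic value $c_0$ at $t=0$. So $J^{-12m}\approx w^m\psi(x)/c_0$, and $J$ is nearly algebraic. This contradicts Step 4.
\end{proof}

\begin{corollary}\label{cor:orbits}
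Let $C\subset\C^4$ be an irreducible curve over a finitely generated field $K$. Suppose that $j_1$ is nonconstant on $C$ and that no $\Phi_M(j_1,j_2)$ vanishes on $C$. Then the conclusion of Proposition \ref{prop:main} holds.
\end{corollary}
\begin{proof}
For points with $j_1(x)$ transcendental we argue as in \cite{P2}. The field $K(x)$ is the function field of a variety of degree $O([K(x):K])$ over a fixed affine space, with a dominant rational map to $X_0(N)$. Restricting to a general line shows that the gonality of $X_0(N)$ is $O([K(x):K])$. This gonality is $\gg N$ by \cite{Ab}.

Suppose that there are infinitely many points with $j_1(x)$ algebraic. Then the plane curve $W$ traced by $(j_1,j_2)$ is defined over $\Qb$. It suffices to show that $[\Q(j_1(x)):\Q]\gg N^\delta$. If $j_2$ is constant, this follows from (E1) with the indices exchanged.

Otherwise choose nonzero polynomials $F_i(X,T)$ with $F_i(j_1,\chi_i)=0$ on $C$, and let $l_i(X)$ be their leading coefficients in $T$. Choose a $\Qb$-homomorphism $\sigma$, from the $\Qb$-algebra generated by all their coefficients to $\Qb$, with $\sigma(l_1l_2)\ne0$. Discard the finitely many $x$ for which $\sigma(l_1l_2)$ vanishes at $j_1(x)$. For the others, $\sigma$ extends to the coordinates of $x$ by integrality. The point $\sigma x$ lies in $V_N$ and has the same $j_1,j_2$ as $x$. It also lies in the fixed set
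\[(j_1,j_2)\in W,\qquad(\sigma F_i)(j_1,\chi_i)=0\quad(i=1,2),\qquad\sigma(l_1l_2)(j_1)\ne0,\]
on which $j_1$ has finite fibres. Apply Proposition \ref{prop:main} to the closures of its one-dimensional components.
\end{proof}

\subsection{Finiteness}
\begin{theorem}[Zilber-Pink for Curves]\label{thm:ZP}
Let $C\subset\C^{2n}$ be a nondegenerate irreducible curve which lies in no proper $(j,\chi^*)$-special subvariety. Then $C$ meets the union of all proper $(j,\chi^*)$-special subvarieties in a finite set.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:spence} with $n=1$, there are only finitely many points of $C$ at which some $(j_a,\chi_a)$ is special. Projecting to pairs of factors, we may therefore assume that $n=2$, and we must show that $C\cap\bigcup_NV_N$ is finite. Each $C\cap V_N$ is finite.

A non-CM pair $(j_1,j_2)$ satisfies at most one modular equation. Together with nondegeneracy, this settles the case where $j_1$ and $j_2$ are both constant. So let $j_1$ be nonconstant. If $j_2$ is identically $0$ or $1728$, Lemma \ref{lem:VN}(1) gives $\chi_2=0$ at all but finitely many of our points. This suffices, because $(j_2,0)$ is then a special point, so $\chi_2$ is not identically zero.

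In the remaining cases, Lemma \ref{lem:CM} disposes of the CM points. If some $\Phi_M(j_1,j_2)$ vanishes on $C$, all the non-CM points lie in $V_M$. So we may assume that Corollary \ref{cor:orbits} applies.

Consider the definable set of triples $(g,z_1,z_2)$, with $g\in\operatorname{GL}_2^+(\R)$ and $z_i\in\mathbb D\times\C$, such that
\[z_2=gz_1,\qquad(\Pi(z_1),\Pi(z_2))\in C,\qquad j(\tau_i)\ne0,1728.\]
The conjugates of a non-CM point of $C\cap V_N$ give $\gg N^\delta$ distinct pairs $(z_1,z_2)$. For each of them $g$ may be taken rational, of height $O(N^{10})$ \cite[Lemma 5.2]{HP1}. If $N$ is unbounded, Theorem \ref{thm:PW}(2) gives an analytic path on which $g$ is semialgebraic and the point of $C$ moves.

On this path, $g$ and the point of $C$ generate a field of transcendence degree at most $2$. If $j_2$ is nonconstant, adjoining $z_1$ and $z_2=gz_1$ raises this to at most $4$. That contradicts Lemma \ref{lem:AS} with $m=2$. If $j_2$ is constant, then $\tau_2$ is constant and $k_2\in\C(\chi_2)$, so the field already contains $z_1=g^{-1}z_2$. That contradicts Lemma \ref{lem:AS} with $m=1$. Hence $N$ is bounded.
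\end{proof}

\begin{corollary}\label{cor:div}
Let $V\subseteq\C^{2n}$ be irreducible, nondegenerate and contained in no proper special subvariety. Only finitely many irreducible subvarieties of codimension one in $V$ lie in proper special subvarieties.
\end{corollary}
\begin{proof}
There are at most countably many such divisors. A very general linear section of $V$ of dimension one is an irreducible curve which satisfies the hypotheses of Theorem \ref{thm:ZP}. It meets each of these divisors, and it misses their pairwise intersections.
\end{proof}

\begin{corollary}[Zilber-Pink in Two Variables]\label{cor:ZP}
A nondegenerate irreducible subvariety $V\subseteq\C^4$ has only finitely many maximal atypical subvarieties.
\end{corollary}
\begin{proof}
We may assume that $V\ne\C^4$. If $V$ lies in a proper special subvariety, it is itself atypical. Suppose that it does not. Proper special subvarieties of $\C^4$ have dimension $0$ or $2$. So an atypical subvariety either is a special point or has codimension one in $V$. Those of the second kind are finite in number by Corollary \ref{cor:div}. By Theorem \ref{thm:spence}, the special points lie in finitely many special subvarieties of $V$, each of which is atypical.
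\end{proof}

\end{document}
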